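# Greedy Look-Ahead for Birkhoff's Min-Max: Closed Quasigeodesics on Nonconvex Polyhedral Spheres

Claude

*Autonomous unpublished manuscript*

## Abstract

Birkhoff's min-max argument produces a closed geodesic on every Riemannian sphere. Chartier and de Mesmay proved a polyhedral counterpart: every sphere glued from Euclidean triangles, convex or not, carries a weakly simple closed quasigeodesic. Their algorithm for finding one takes exponential time.

We give a deterministic pseudopolynomial algorithm for all polyhedral spheres. Its running time is polynomial in the number of vertices, the ratio of the longest edge to the smallest altitude, and the reciprocal of the smallest positive curvature. The negative curvature is unrestricted. The algorithm adapts the greedy look-ahead that Mangoubi and Vishnoi introduced for nonconvex-nonconcave min-max optimization. It stores one curve in place of a sweepout, and accepts a shorter curve only after simulating the two greedy shortening paths that leave it.

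## 1 Introduction

A sweepout of a sphere $S$ is a family of closed curves that starts at a point, passes over $S$ once, and ends at a point. Birkhoff [1] showed that on a smooth sphere the value
$$\inf_{\text{sweepouts }(c_t)}\ \max_t\ \mathrm{length}(c_t)$$
is the length of a closed geodesic.

On a polyhedral sphere the corresponding object is a *closed quasigeodesic* [4, 14]. This is a nonconstant closed curve with three properties:

- It is straight away from the vertices.
- At a vertex of total angle less than $2\pi$, it has angle at most $\pi$ on both sides.
- At every other vertex, it has angle at least $\pi$ on both sides.

Pogorelov [14] proved that convex polyhedra have simple closed quasigeodesics. In 1990 O'Rourke and Wyman asked for an efficient algorithm to find one [7, Open Problem 24.24]. Demaine, Hesterberg and Ku [6] gave a pseudopolynomial algorithm, but it assumes convexity and its output may cross itself. The edge-flipping method of Sharp and Crane [16] shortens curves in practice, with no guarantee of producing a closed quasigeodesic.

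Chartier and de Mesmay [4] removed the convexity assumption. They proved that every polyhedral sphere has a closed quasigeodesic that is *weakly simple*, meaning a uniform limit of simple curves. Their algorithm enumerates edge sequences. It takes time exponential in the number of vertices and in the ratio of total edge length to smallest altitude. To our knowledge, no subexponential algorithm was known in this setting, even for spheres glued from equilateral triangles.

### 1.1 Our contributions

We find a weakly simple closed quasigeodesic on an arbitrary polyhedral sphere in pseudopolynomial time (Theorem 3.1). The output is exact. For equilateral triangulations the time is polynomial in the number of vertices.

The method comes from Mangoubi and Vishnoi [11]. They replace the intractable inner problem of a min-max game by a *greedy path*. The outer player simulates that path before accepting a move, and accepted moves decrease a bounded potential. Here the intractable inner problem is to extend a given curve to a good sweepout, and we replace it by two greedy paths.

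### 1.2 Discussion of our contributions

**No assumption on the sign of the curvature.** On convex surfaces, Poincaré [15] proposed replacing the min-max problem by a minimization over curves that bisect the total curvature. This uses the fact that enclosed curvature grows with the enclosed region, which fails in the presence of concave vertices. Our algorithm decides by simulation whether a curve lies between the two ways of contracting.

**Origins of the other ingredients.** Following the boundary between two basins by simulation is known as edge tracking in fluid dynamics [17]. Our exchange step is modeled on the proof of Newman's lemma [13]. We uncross curves with a theorem of Hass and Scott [9]. Cutting along shortest paths to confine a search in a covering space follows Colin de Verdière and Erickson [5].

## 2 Greedy paths of curves

**Preliminaries.** The input $S$ is an oriented simplicial sphere with $n$ vertices whose triangles are Euclidean. It need not be embedded in $\mathbb R^3$. Let $L$ be its longest edge and $h$ its smallest altitude.

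Write $\theta_v$ for the total angle at $v$, and call $v$ *convex* if $\theta_v<2\pi$. Let $P=\{p_1,\dots,p_k\}$ be the convex vertices, in a fixed order. The Gauss–Bonnet formula gives $k\ge3$. Put
$$\varepsilon=\min\Big\{1,\ \min_{v\in P}(2\pi-\theta_v)\Big\}.$$

Let $X$ be the metric completion of the universal cover of $S\setminus P$. We call the added points *cusps*. The link of a cusp is a line, and every other vertex link is a circle of length at least $2\pi$. Hence $X$ is a CAT(0) space [3, Chapter II.5], and its geodesic segments are unique.

The *angle* of a path at a cusp is the distance in the link between its two directions. It lies on one side of the path, the *passing side*. The path is locally geodesic at the cusp exactly when this angle is at least $\pi$.

### 2.1 Free and pinned classes

A *free class* is an isotopy class of oriented simple closed curves in $S\setminus P$. It is *terminal of type 0* if at most one convex vertex lies on its left, and *terminal of type 1* if at most one lies on its right. No class has both types, since $k\ge3$.

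A *pinned class* at $v\in P$ is an isotopy class of oriented simple loops that meet $P$ only at their base point $v$. Pushing a pinned class $a$ off $v$ to the left or right gives its two *releases*, the free classes $a^+$ and $a^-$. We call $a$ *essential* if each of its sides contains a convex vertex.

For either kind of class, $|\cdot|$ is the infimum of length over the homotopy class. In particular, $|a^\pm|\le|a|$.

**Definition 2.1 (Tight curve).** An essential pinned class lifts to a path between two distinct cusps. Its *tight curve* is the projection of the geodesic between them.

A nonterminal free class is represented by a deck transformation $g$ with no fixed point in $X$. Such a $g$ has an invariant geodesic line, called an *axis* [2]. Two distinct axes bound a flat strip [3, II.2.13 and II.6.8]. If the axis is unique, the *tight curve* is its projection. Otherwise it is the projection of any axis that avoids all vertices.

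A *contact* is a passage of a tight curve through a convex vertex, other than the passage at the base point. A nonterminal free class is *stable* if its tight curve has no contact. That curve is then a closed geodesic.

### 2.2 Greedy path and greedy outcome

A tight curve may have several contacts at one vertex. Lemma 7.2 shows that they are nested, so one of them is *innermost*.

**Definition 2.2 (Greedy path).** Let $c$ be a free class that is neither terminal nor stable. Let $u$ be the first vertex of $P$ at which it has a contact. Pinning $c$ at its innermost contact at $u$ gives a pinned class $e(c)$, one of whose releases is $c$. Denote the other release by $\mathrm{next}(c)$.

The *greedy path* from $c$ applies $\mathrm{next}$ until it reaches a terminal or stable class. If it reaches a terminal class, the type of that class is the *outcome* $\chi(c)$.

### 2.3 Balanced classes

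**Definition 2.3.** A pinned class $a$ is *balanced* if $\chi(a^+)$ and $\chi(a^-)$ are defined and different.

A balanced class is essential, because the releases of an inessential class are terminal of the same type.

A *discrete sweepout* is a sequence of free classes leading from a terminal class of type 0 to one of type 1, in which consecutive terms are the two releases of a pinned class. Its *width* is the largest length of these pinned classes.

## 3 Main result

We use the real RAM with square roots, as in the real-RAM algorithm of [6].

**Theorem 3.1 (Main result).** There is a deterministic algorithm that, given any polyhedral sphere $S$, outputs a weakly simple closed quasigeodesic in time polynomial in $n$, $L/h$ and $1/\varepsilon$.

The output is either the tight curve of a stable class, or the tight curve of a longest pinned class in a discrete sweepout that the algorithm also returns.

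**Corollary 3.2.** On a simplicial sphere glued from unit equilateral triangles, a weakly simple closed quasigeodesic can be found in time polynomial in $n$.

Indeed, in this case $L/h=2/\sqrt3$ and $\varepsilon=1$.

## 4 Technical overview

### 4.1 Replacing a sweepout by one curve

**Obstacle 1.** The existence proof shortens all curves of a sweepout at once. Neighboring curves can move apart, and the gaps must be filled. Each round may therefore multiply the size of the sweepout.

**Idea 1.** Store one balanced class $a$ and regenerate the rest greedily. A contact has angle at least $\pi$ on its passing side, hence at most $\pi-\varepsilon$ on the other. Crossing the vertex saves length $\Omega(h\varepsilon^2)$, so greedy paths are short. The two greedy paths leaving $a$ form a sweepout of width exactly $|a|$.

### 4.2 Making progress while staying balanced

**Obstacle 2.** A small change in a curve can change its greedy outcome. Shortening a balanced class may destroy its balance.

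**Idea 2.** Suppose the tight curve is pinned at $v$ and has a contact at $u\ne v$. The two choices of side at $v$ and the two at $u$ give four free classes. They are joined in a cycle by four pinned classes. The outcome changes an even number of times around this cycle, so a second pinned class is balanced. We show that it is strictly shorter.

### 4.3 Bounding the number of steps

**Obstacle 3.** One of the three possible replacements may save arbitrarily little length.

**Idea 3.** During consecutive steps of this kind, one free class stays fixed and only the base point moves. The base points remain in a convex corridor of $X$ with polynomially many cusps per period, and none is used twice.

## 5 Discussions and limitations

**The bound is pseudopolynomial.** We do not obtain a bound in $n$ alone, and the polynomial-time question of O'Rourke and Wyman remains open. Our bound involves $1/\varepsilon$, as does that of [6], whereas the exponential bound of [4] does not. We make no claim about bit complexity.

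**The output need not be shortest.** The sweepout we return need not have minimum width. As in [4], the curve may touch or overlap itself when concave vertices are present.

## 6 The full algorithm

**Algorithm 1 (Computing a greedy path).** The input is a free class $c$.

1. If $c$ is terminal, return its type.
2. Compute the tight curve of $c$. If it has no contact, output it and halt the entire computation.
3. Replace $c$ by $\mathrm{next}(c)$ and go to Step 1.

**Algorithm 2 (Computing a closed quasigeodesic).**

1. Build the discrete sweepout of Lemma 7.9. Run Algorithm 1 on its free classes, and choose a balanced pinned class $a$ in it.
2. Compute the tight curve $\sigma$ of $a$, with base point $v$. If $\sigma$ has no contact at any other vertex, output $\sigma$ and halt.
3. Let $u$ be the first vertex of $P\setminus\{v\}$ at which $\sigma$ has a contact. Take the simple approximation of $\sigma$ from Lemma 7.1 and push its innermost strand at $u$ onto $u$. This gives a simple closed curve $\Gamma$ through $v$ and $u$.
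4. For $i,j\in\{+,-,0\}$, let $\Gamma(i,j)$ be the class obtained by pushing $\Gamma$ off $v$ to side $i$ and off $u$ to side $j$, where $0$ means staying pinned. Let $s$ be a side on which $\sigma$ has the larger angle at its base point, and let $t$ be the passing side of the chosen contact. Then $a=\Gamma(0,t)$. Put
$$a'=\Gamma(0,-t),\qquad b'=\Gamma(-s,0),\qquad b=\Gamma(s,0).$$
5. Run Algorithm 1 on the four classes $\Gamma(\pm,\pm)$. Replace $a$ by the first balanced class among $a',b',b$, and go to Step 2.

## 7 Proof of Theorem 3.1

### 7.1 Setting constants and notation

Set
$$\gamma=\frac{h\varepsilon^2}{160},\qquad N=\left\lceil\frac{2n^2L}{\gamma}\right\rceil .$$
Besides basic CAT(0) geometry [3], we use the following results.

- **(F1)** [9, Theorems 2.1 and 2.7] A nonsimple closed curve in general position that is homotopic to a simple one has an embedded monogon or bigon. The same holds for properly immersed arcs and homotopies that fix their endpoints.
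- **(F2)** [8] Homotopic simple closed curves that are not null-homotopic are isotopic. So are homotopic essential simple arcs between punctures.
- **(F3)** [12, 10] Consider a surface, possibly with boundary, glued from $q$ Euclidean triangles. If every shortest path meets every triangle in at most $H$ components, then a shortest path between two vertices can be computed in time polynomial in $q$ and $H$.

### 7.2 Proof outline

Section 7.3 shows that tight curves are weakly simple and that innermost contacts are well defined. Section 7.4 bounds greedy paths, and Section 7.5 analyzes one iteration of Algorithm 2. Section 7.6 implements the geometric operations. Section 7.7 counts the iterations.

### 7.3 Tight curves are weakly simple

**Lemma 7.1 (Simple approximations).** Let $\sigma$ be the tight curve of an essential pinned class or a nonterminal free class. There are simple representatives $\sigma_\delta$ whose lifts converge uniformly to the lift of $\sigma$ as $\delta\to0$.

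For a suitable $r>0$ and all small $\delta$, the curve $\sigma_\delta$ meets the disc of radius $r$ about a convex vertex $u$ in one arc, or *strand*, for each contact at $u$. If $u$ is the base point, there are also two end arcs.

The combinatorial pattern of $\sigma_\delta$ is computable in time polynomial in $n$ and the number of segments of $\sigma$.

*Proof.* The image of $\sigma$ is a finite graph. Push $\sigma$ off each contact on its passing side, and draw it in general position in a thin neighborhood of this graph. Squeezing the neighborhood gives representatives of length $|\sigma|+O(\delta)$ that converge to $\sigma$ and have a fixed crossing pattern.

For a pinned class, remove a disc of radius much smaller than $\delta$ about the base point. Twist the two ends near this disc so that the arc is homotopic, with endpoints fixed, to a simple arc. This adds length $O(\delta)$.

While the curve is not simple, apply (F1) in $S\setminus P$. Delete the monogon, or exchange the two sides of the bigon and round its corners. Each operation preserves the homotopy class, reduces the number of crossings, and adds arbitrarily little length. Perform the same operations for every $\delta$.

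The resulting simple curves represent the class by (F2). Their lifts converge to a path of length at most $|\sigma|$, per period in the free case. This path is a shortest representative, and it projects into the image of $\sigma$.

If the shortest representative is unique, the limit is therefore $\sigma$. Otherwise $\sigma$ avoids all vertices. A geodesic in its image cannot branch away from it, so the limit is again $\sigma$.

Choose $r$ so that each disc meets the graph only in radial segments, and so that the limits of all crossing points in the closed disc are at its center. This gives the description by strands.

The initial drawing has polynomially many crossings. A monogon or bigon is found by trying all subarcs and pairs of subarcs between crossings. For the twists, it suffices to try the two relative positions of the ends within one full turn, since twisting both ends together preserves simplicity. $\square$

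**Lemma 7.2 (Innermost contacts).** In the setting of Lemma 7.1, the following hold.

**(a)** Every contact at $u$ has angle in $[\pi,\theta_u]$. If $u$ is not the base point, the strands at $u$ are nested, and exactly one can be pushed onto $u$ within the disc without meeting another. For a free class, this innermost contact does not depend on the approximations.

**(b)** Let $a$ be pinned at $v$. The end arcs determine left and right angles $\alpha^+,\alpha^-\ge0$ with sum $\theta_v$. If $\sigma$ has a contact at $v$, then $\max(\alpha^+,\alpha^-)\ge\pi$.

**(c)** If $\alpha^s\ge\pi$, then $a^s$ is nonterminal. If it is also not stable, its tight curve is $\sigma$ and its innermost contact at $v$ is the base point of $a$. At every other vertex, its innermost contact is that of $a$.

*Proof.* (a) A strand is a simple arc in a punctured disc. It separates the center from an arc of the boundary circle, and the angle of that arc tends to the contact angle. The contact angle is therefore at most $\theta_u$. It is at least $\pi$ because $\sigma$ lifts to a geodesic.

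The boundary arcs of two disjoint strands are nested or disjoint. They cannot be disjoint for small $\delta$, since $\theta_u<2\pi$.

For independence, let $\tilde u$ be the cusp of a contact on a lift of the curve. If the contact is innermost, no other lift separates $\tilde u$ from this lift.

If the contact is not innermost, an inner strand lies between them. The lift containing that strand enters the disc about $\tilde u$ only once, because a geodesic visits $\tilde u$ only once. Hence it is a different lift, and it separates them. This separation property is invariant under isotopy.

(b) The end arcs divide the disc into two sectors, whose limiting angles are $\alpha^\pm$. A strand lies in one sector and cuts off a boundary arc of limiting angle at least $\pi$.

(c) Join the end arcs by a very small arc around $v$ in sector $s$. This gives simple representatives of $a^s$. Their lifts converge to a concatenation of lifts of $\sigma$ that meet at angle $\alpha^s$.

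If $\alpha^s\ge\pi$, this concatenation is an axis. The deck transformation of a terminal class fixes a point, so $a^s$ is nonterminal. If $a^s$ is not stable, its axis is unique. The new strand is innermost at $v$, and the strands at other vertices are unchanged. The claim follows from (a). $\square$

### 7.4 Greedy paths are short

**Lemma 7.3 (Cutting a corner).** Suppose a class is obtained from a tight curve $\sigma$ by going around a contact, or the base point, on a side of angle $\alpha<\pi$. The other passages through $P$ may be pinned or pushed off. Then the class has length less than $|\sigma|$. If $\alpha\le\pi-\varepsilon/4$, it has length at most $|\sigma|-\gamma$.

*Proof.* The open ball of radius $h$ about the vertex is a flat cone. Replace the two adjacent radial segments of length $h/2$ by the chord on the given side. This saves $h(1-\sin(\alpha/2))>0$. If $\alpha\le\pi-\varepsilon/4$, the saving is at least
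$$h\big(1-\cos(\varepsilon/8)\big)\ge h\varepsilon^2/160=\gamma.$$
Pushing off the other passages costs arbitrarily little. $\square$

**Lemma 7.4 (Length of a greedy path).** The greedy path from $c$ has at most $|c|/\gamma$ steps. Every pinned class along it has length at most $|c|$.

*Proof.* By Lemma 7.2(a), $e(c)$ is a well-defined pinned class. It has the same tight curve as $c$, so $|e(c)|=|c|$. Its angle on the side of $\mathrm{next}(c)$ is at most $\theta_u-\pi\le\pi-\varepsilon$. Lemma 7.3 gives $|\mathrm{next}(c)|\le|c|-\gamma$. $\square$

### 7.5 One iteration of Algorithm 2

Throughout this subsection $a$ is balanced. We use the notation of Algorithm 2, so $\alpha^s\ge\alpha^{-s}$, and we put $c=a^s$.

**Proposition 7.5 (Stopping or progress).**

**(a)** If $\sigma$ has no contact at a vertex other than $v$, then it is a weakly simple closed quasigeodesic.

**(b)** Otherwise, unless Algorithm 1 halts the computation in Step 5, one of $a',b',b$ is balanced. Moreover,
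$$|a'|\le|a|-\gamma,\qquad |b'|\le|a|-\gamma .$$
If $b$ is balanced, then $\alpha^s<\pi$ and $|b|<|a|$. If $\alpha^s\le\pi-\varepsilon/4$, then $|b|\le|a|-\gamma$.

*Proof.* The class $c$ is not stable, since its outcome is defined. Whenever $e(c)$ is defined, its two releases have the same outcome. Thus
$$e(c)\text{ is not balanced.}\tag{1}$$

(a) Suppose $\alpha^s\ge\pi$. By Lemma 7.2(c), $c$ is nonterminal, all its contacts are at $v$, and the innermost is the base point of $a$. Then $e(c)=a$, contradicting (1).

Both angles at the base point are therefore less than $\pi$. By Lemma 7.2(b), there is no contact at $v$ either. Everywhere else $\sigma$ is a local geodesic of $S\setminus P$, so it has angle at least $\pi$ on both sides. It is weakly simple by Lemma 7.1.

(b) The pinned classes $a,b',a',b$, in this order, join the free classes
$$\Gamma(s,t),\quad \Gamma(-s,t),\quad \Gamma(-s,-t),\quad \Gamma(s,-t)$$
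in a cycle. The outcome changes across $a$, so it also changes across another of the four.

The class $a'$ goes around $u$ on a side of angle at most $\pi-\varepsilon$. The class $b'$ goes around $v$ on a side of angle $\alpha^{-s}\le\theta_v/2\le\pi-\varepsilon/2$. Lemma 7.3 gives both displayed bounds.

Suppose $\alpha^s\ge\pi$. By Lemma 7.2(c), the first vertex at which $c$ has a contact is $v$ or $u$, and accordingly $e(c)=a$ or $e(c)=b$. Statement (1) excludes the first case. In the second case it shows that $b$ is not balanced. Hence $\alpha^s<\pi$ whenever $b$ is balanced, and the bounds on $|b|$ follow from Lemma 7.3. $\square$

Call an iteration *fast* if it decreases $|a|$ by at least $\gamma$, and *slow* otherwise. A slow iteration replaces $a$ by $b$ and satisfies
$$\pi-\varepsilon/4<\alpha^s<\pi.\tag{2}$$

Lift $\sigma$ to $[\tilde v,g\tilde v]$, where $g$ represents the release $c$. Consecutive translates of this segment meet at angle $\alpha^s$. Let $\tilde u\in[\tilde v,g\tilde v]$ be the chosen contact. The tight curve of $b$ lifts to $[\tilde u,g\tilde u]$.

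**Lemma 7.6 (Slow iterations keep the same release).** After a slow iteration, the strictly larger angle of $b$ is on the side of its release $c$.

*Proof.* Write $\angle$ for the Alexandrov angle. At a cusp it is the minimum of $\pi$ and the distance in the link.

The geodesic triangle $\tilde u,g\tilde v,g\tilde u$ has angle $\alpha^s$ at $g\tilde v$. Its angles sum to at most $\pi$, since $X$ is CAT(0). Translate its angle at $g\tilde u$ by $g^{-1}$ and use (2) to obtain
$$\angle_{\tilde u}(g\tilde v,g\tilde u)+\angle_{\tilde u}(\tilde v,g^{-1}\tilde u)\le\pi-\alpha^s<\varepsilon/4 .$$
Since $\angle_{\tilde u}(\tilde v,g\tilde v)=\pi$, the triangle inequality for angles gives
$$\angle_{\tilde u}(g^{-1}\tilde u,g\tilde u)>\pi-\varepsilon/4>\theta_u/2 .$$
The left side is at most the angle of $b$ on the side of $c$. $\square$

### 7.6 Computing tight curves

We first check that (F3) applies to $S$ with $H=O(L/h)$. Barycentric coordinates are $1/h$-Lipschitz, so every ball of radius $h/4$ lies in the open star of a vertex.

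Divide an edge into $O(L/h)$ pieces of length at most $h/4$. Between its first and last visits to one piece, a shortest path stays in such a star. It must then follow the edge, which is radial in that star. Thus it meets each edge in $O(L/h)$ components.

**Tiles.** Compute shortest paths from $p_1$ to $p_2,\dots,p_k$. None has a convex vertex in its interior. Reroute each new path along the earlier ones up to its last point in common with them. The union of the paths is then a tree.

Separate the paths slightly into $k-1$ arcs that meet only at $p_1$. Choose these arcs within distance $\delta$ of the paths, converging to them as $\delta\to0$, with a fixed crossing pattern with the triangulation.

The complement of the arcs is a polygon with $2k-2$ sides. Call its closed lifts to $X$ *tiles*. Their corners are cusps, their adjacency graph is a tree, and each side separates $X$. Each tile meets the interiors of polynomially many triangles.

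**Lemma 7.7 (Corridors are convex).** Take a finite connected set of tiles. Let $C_\delta$ be their union, let $C_0$ be its limit as $\delta\to0$, and let $K$ be the union of the triangles whose interiors meet $C_\delta$. Then $C_0$ is a convex subset of $K$, and its only cusps are corners of these tiles.

*Proof.* The set $K$ is closed, independent of small $\delta$, and contains $C_\delta$. Hence it contains $C_0$.

Suppose a geodesic between points of $C_\delta$ leaves $C_\delta$ through a side. It must return through the same side. That side is within Hausdorff distance $\delta$ of a lifted shortest path $\bar e$, which is a geodesic of $X$.

The $\delta$-neighborhood of $\bar e$ is convex, so the excursion stays within $2\delta$ of $C_\delta$. Geodesics depend continuously on their endpoints, and letting $\delta\to0$ proves that $C_0$ is convex.

A cusp $z$ that is not a corner is separated from $C_\delta$ by a side whose geodesic $\bar e$ misses $z$. Then $d(z,C_\delta)\ge d(z,\bar e)-\delta$, so $z\notin C_0$. $\square$

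**Descriptions.** A *description of size $m$* of a free class is a sequence of adjacent tiles $D_0,\dots,D_m=gD_0$, where $g$ represents the class. We store the list of sides crossed and extend the sequence periodically.

A description of a pinned class is a description of one of its releases, together with a corner $\tilde v$ of $D_0$ such that the class lifts to a path from $\tilde v$ to $g\tilde v$. For every class we also store the set of convex vertices on its left. This identifies the terminal classes.

**Lemma 7.8 (Operations on descriptions).** Given a description of size $m$, the tight curve can be computed in time polynomial in $m$, $n$ and $L/h$. Every contact is a corner of a tile in the periodic sequence. Pinning at a contact does not increase the size. Moving across a convex vertex at a contact or base point increases it by at most $k$.

*Proof.* For a pinned class, apply Lemma 7.7 to $D_0,\dots,D_m$. The tight curve lifts to the shortest path from $\tilde v$ to $g\tilde v$ in $K$.

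Segments inside triangles are geodesics of $X$, so (F3) applies to $K$ with $H=1$. If $K$ is pinched at vertices, separate it there, compute all distances between vertices, and recombine them with Dijkstra's algorithm.

Now consider a nonterminal free class. Some axis contains a vertex, because an axis without vertices can be translated through the triangles it crosses until it meets one.

The tiles that meet this axis form a $g$-invariant subtree, as does the periodic sequence $(D_i)$. Both subtrees contain the translation line of $g$ in the tree of tiles. Thus the axis meets $D_0\cup\dots\cup D_m$ for every small $\delta$. By compactness it meets the limit of this union at a point $x$.

The segment $[x,gx]$ contains a vertex $y$. By Lemma 7.7, the segment $[y,gy]\subseteq[x,g^2x]$ lies in the complex $K$ of $D_0,\dots,D_{3m}$. We therefore find an axis by minimizing the distance in $K$ from $y$ to $gy$ over all vertices $y$ with $y,gy\in K$.

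If this axis has angle $\pi$ on the same side at all its vertices, push it slightly to that side to obtain an axis without vertices. Otherwise it borders no flat strip, so it is the unique axis.

For both kinds of class, Lemma 7.7 shows that contacts are corners. Pinning at a contact is therefore a cyclic shift of the description. Moving across the vertex inserts one full turn around its cusp, which crosses at most $k-1$ sides. $\square$

### 7.7 Bounding the number of iterations

**Lemma 7.9 (An initial sweepout).** There is a discrete sweepout with $k$ free classes, width at most $2n^2L$, and descriptions of size at most $k$.

*Proof.* Let $c_j$ be the boundary of a thin neighborhood of $p_1$ together with the arcs to $p_2,\dots,p_j$. Orient it with the neighborhood on its left. Then $c_1$ is terminal of type 0 and $c_k$ is terminal of type 1.

For $j\ge2$, pinning $c_j$ at the tip $p_j$ gives a class whose releases are $c_j$ and $c_{j-1}$. Each of the shortest paths has length at most $nL$, so this class has length at most $2knL$. Finally, $c_j$ crosses only the arcs to $p_{j+1},\dots,p_k$, once each. $\square$

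**Lemma 7.10 (Number of iterations).** The successive classes $a$ in Algorithm 2 have descriptions of size $O(nN)$. The algorithm performs $O(n^2N^2)$ iterations.

*Proof.* By Proposition 7.5 and Lemma 7.9, there are at most $N$ fast iterations. Hence there are at most $N+1$ maximal runs of slow iterations.

In each iteration, first describe $a$ through its release $c=a^s$. This adds at most $k$ to the size. By Lemma 7.8, describing $b$ through $c$ adds nothing, and describing $a'$ or $b'$ adds at most another $k$.

By Lemma 7.6, a slow iteration that follows a slow iteration already has a description through the required release. It therefore does not increase the size. All sizes are consequently at most
$$M=k+2k(2N+1).$$

During a run of slow iterations, the transformation $g$ and the periodic sequence of tiles stay fixed. The successive base cusps $\tilde v_0,\tilde v_1,\dots$ are corners of these tiles.

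The lengths $d(\tilde v_i,g\tilde v_i)$ strictly decrease, so these cusps lie in distinct orbits of $g$. The corners form at most $2kM$ orbits. Each run thus has at most $2kM$ iterations, and the total is at most
$$N+2kM(N+1)=O(n^2N^2).\qquad\square$$

### 7.8 Concluding the proof of Theorem 3.1

**Correctness.** Suppose Algorithm 1 halts the computation at a stable class. Its tight curve is a closed local geodesic that avoids $P$, and hence a closed quasigeodesic. It is weakly simple by Lemma 7.1.

Otherwise all computed outcomes are defined. The ends of the initial sweepout have different outcomes, so Step 1 finds a balanced class. Proposition 7.5(b) preserves balance, and Lemma 7.10 shows that the algorithm stops. By Proposition 7.5(a), its output is a weakly simple closed quasigeodesic.

In this second case, the final class $a$ and the greedy paths from $a^+$ and $a^-$ form a discrete sweepout. By Lemma 7.4, its width is $|a|$.

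**Running time.** There are $O(n^2N^2)$ calls to Algorithm 1. Each starts from a class of length at most $2n^2L$, and so takes at most $N$ steps by Lemma 7.4. Each step adds at most $k$ to the size of the description, so all descriptions have size $O(nN)$.

By Lemmas 7.8 and 7.1, each tight curve and its innermost contacts are computed in time polynomial in $n$, $N$ and $L/h$. Since
$$N=O\!\left(\frac{n^2L}{h\,\varepsilon^2}\right),$$
the total time is polynomial in $n$, $L/h$ and $1/\varepsilon$. $\blacksquare$

## References

1. G. D. Birkhoff. Dynamical systems with two degrees of freedom. *Trans. Amer. Math. Soc.* 18, 1917.
2. M. R. Bridson. On the semisimplicity of polyhedral isometries. *Proc. Amer. Math. Soc.* 127, 1999.
3. M. R. Bridson and A. Haefliger. *Metric Spaces of Non-Positive Curvature.* Springer, 1999.
4. J. Chartier and A. de Mesmay. Finding weakly simple closed quasigeodesics on polyhedral spheres. *SoCG*, 2022. arXiv:2203.05853.
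5. É. Colin de Verdière and J. Erickson. Tightening nonsimple paths and cycles on surfaces. *SIAM J. Comput.* 39, 2010.
6. E. D. Demaine, A. C. Hesterberg and J. S. Ku. Finding closed quasigeodesics on convex polyhedra. *SoCG*, 2020. arXiv:2008.00589.
7. E. D. Demaine and J. O'Rourke. *Geometric Folding Algorithms.* Cambridge University Press, 2007.
8. D. B. A. Epstein. Curves on 2-manifolds and isotopies. *Acta Math.* 115, 1966.
9. J. Hass and P. Scott. Intersections of curves on surfaces. *Israel J. Math.* 51, 1985.
10. M. Löffler, T. Ophelders, R. I. Silveira and F. Staals. Shortest paths in portalgons. *SoCG*, 2023.
11. O. Mangoubi and N. K. Vishnoi. Greedy adversarial equilibrium: an efficient alternative to nonconvex-nonconcave min-max optimization. *STOC*, 2021. arXiv:2006.12363.
12. J. S. B. Mitchell, D. M. Mount and C. H. Papadimitriou. The discrete geodesic problem. *SIAM J. Comput.* 16, 1987.
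13. M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Ann. of Math.* 43, 1942.
14. A. V. Pogorelov. Quasi-geodesic lines on a convex surface. *Mat. Sb.* 25, 1949.
15. H. Poincaré. Sur les lignes géodésiques des surfaces convexes. *Trans. Amer. Math. Soc.* 6, 1905.
16. N. Sharp and K. Crane. You can find geodesic paths in triangle meshes by just flipping edges. *ACM Trans. Graph.* 39, 2020.
17. J. D. Skufca, J. A. Yorke and B. Eckhardt. Edge of chaos in a parallel shear flow. *Phys. Rev. Lett.* 96, 2006.
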